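# Almost all graph homology lives on highly connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willwacher proved that the Kontsevich graph complex is quasi-isomorphic to its triconnected quotient, and observed that the analogue for higher connectivity fails. We extend his theorem to cyclic $k$-connectivity for every $k$, with an error of dimension $(o(g))^g$ in loop order $g$. For even $g$ this is a superexponentially small fraction of the homology. We also construct an explicit quasi-isomorphic quotient of the triconnected complex which retains a vanishing proportion of the trivalent graphs.

## 1. Introduction

We work over $\mathbb Q$. Graphs are finite and connected, and may have loops and multiple edges unless called simple. A graph is *stable* if all valences are at least 3. A stable graph of loop order $g$ has at most $2g-2$ vertices and $3g-3$ edges.

Fix an integer $n$. For $g\ge3$, let $\mathsf G$ be the loop order $g$ part of the Kontsevich graph complex $\mathsf G_n$. It is spanned by oriented simple stable graphs, and its differential $d$ contracts edges. We grade by the number of edges, and write $\dim H$ for the total dimension of homology.

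### Previous results

Conant, Gerlits and Vogtmann [CGV] showed that graphs with cut vertices can be discarded without changing the homology. The same holds for graphs with loops or multiple edges [W1, WZ]. The strongest reduction of this kind that I know is the following.

**Theorem (Willwacher [W2]).** *The projection $\mathsf G\to\mathsf G^{tri}$ that kills all non-triconnected graphs is a quasi-isomorphism.*

Brück [Br] has since proved a counterpart in Outer space. Both authors point out the obstacle to going further: a graph with a trivalent vertex is never 4-connected. A different reduction, to low valence, has been conjectured by Merkulov; see [A].

We also use Borinsky's lower bound [Bo]. For either parity of $n$ and every $0<C<(2\pi e)^{-1}$,
$$\dim H(\mathsf G)>(Cg)^g\qquad\text{for all large even } g. \tag{1}$$
For odd $g$, his bound is $(Cg)^{g/2}$.

### New results

For a set $A$ of edges, let $\partial A$ be the set of vertices incident both to an edge in $A$ and to an edge outside $A$. A *cyclic separation* is a partition $(A,B)$ of the edges such that both parts contain a cycle. Its *order* is $|\partial A|$. As usual, a graph is *cyclically $k$-connected* if it has no cyclic separation of order less than $k$. This notion allows trivalent vertices.

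For $k\ge3$, let $\mathsf G^{(k)}$ be the quotient of $\mathsf G$ by the graphs that are not cyclically $k$-connected. By Lemma 1 we obtain a tower of complexes
$$\mathsf G\to\mathsf G^{tri}=\mathsf G^{(3)}\to\mathsf G^{(4)}\to\mathsf G^{(5)}\to\cdots,$$
and for $g\ge k$ all graphs in $\mathsf G^{(k)}$ have girth at least $k$.

**Theorem A.** *Fix $k\ge3$ and $\varepsilon>0$. For every $n$ and all sufficiently large $g$, the map $\pi:H(\mathsf G)\to H(\mathsf G^{(k)})$ satisfies*
$$\dim\ker\pi+\dim\operatorname{coker}\pi\le(\varepsilon g)^g .$$

Taking $\varepsilon=c/20$ here and $C=1/20$ in (1) gives:

**Corollary.** *Fix $k\ge 3$ and $c>0$. For all large even $g$, the kernel and cokernel of $\pi$ have dimension at most $c^g\dim H(\mathsf G)$. Dually, the graph cohomology classes having a representative supported on cyclically $k$-connected graphs form a subspace of relative dimension at least $1-c^g$.*

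Theorem A holds for odd $g$ too, but there Borinsky's bound is too weak to give the Corollary.

The error term cannot be removed for any $k\ge4$. For even $n$ and odd $g\ge5$, the wheel with $g$ spokes is a nonzero homology class [RW]. It contains a triangle, so it lies in $\ker\pi$.

Our second result strengthens Willwacher's theorem with no error term. Section 6 defines an explicit class of triconnected graphs, called *loose*, in terms of their shortest cycles.

**Theorem B.** *For every $n$ and $g\ge3$ there is an explicit surjective quasi-isomorphism $\mathsf G^{tri}\to\mathsf Q$, where $\mathsf Q$ has as a basis the nonzero triconnected graphs that are not loose. In the trivalent degree, as $g\to\infty$,*
$$\frac{\dim\mathsf G^{tri}_{3g-3}}{\dim\mathsf G_{3g-3}}\to1,\qquad\text{whereas}\qquad\frac{\dim\mathsf Q_{3g-3}}{\dim\mathsf G_{3g-3}}\to0 .$$

We do not estimate this proportion in other degrees, and we do not claim compatibility with the Lie cobracket.

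To prove Theorem A, we resolve the complex of poorly connected graphs by marking all families of small separators, whether or not they cross. This bounds its homology in terms of the graphs in which every cycle meets a minimal small separator (Sections 3 and 4). We then show that such graphs are superexponentially rare (Section 5).

## 2. Preliminaries

The orientation line $\operatorname{or}(\Gamma)$ is $\det\mathbb Q^{E(\Gamma)}$ for even $n$, and $\det\mathbb Q^{E(\Gamma)}\otimes\det H_1(\Gamma)$ for odd $n$. This is equivalent to the convention of [W2]; see [Bo]. A graph contributes the coinvariants $\operatorname{or}(\Gamma)_{\operatorname{Aut}\Gamma}$ to a graph complex. The differential contracts non-loop edges. We use freely that coinvariants of finite groups are exact.

**Lemma 1.**

1. *If $(A,B)$ is a cyclic separation of $\Gamma$ and $e$ is not a loop, then $(A\setminus e,B\setminus e)$ is a cyclic separation of $\Gamma/e$. Its boundary lies in the image of $\partial A$.*
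2. *A cyclically $k$-connected graph of loop order $g\ge k$ has girth at least $k$.*
3. *For $g\ge3$, a stable graph is cyclically 3-connected if and only if it is simple and triconnected.*

*Proof.* (1) The image of a cycle is a nonempty closed trail, so it contains a cycle. Say $e\in A$. If the merged vertex meets $B$, then an end of $e$ lies in $\partial A$. Nothing changes at the other vertices.

(2) Deleting fewer than $g$ edges leaves a cycle. So a cycle of length less than $k$ and its complement would form a cyclic separation of order less than $k$.

(3) In a simple graph, each side of a cyclic separation has at least three vertices. A boundary of size at most 2 therefore disconnects the graph.

Conversely, a cyclically 3-connected graph is simple by (2). Suppose that $\Gamma-Y$ is disconnected and $|Y|\le2$. The edges meeting any one component contain a cycle, since otherwise they would form a tree with at least three leaves, all in $Y$. This gives a cyclic separation of order at most 2. ∎

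Throughout Sections 2–5, fix $j\ge2$. A *separator* is a set of at most $j$ vertices containing the boundary of some cyclic separation. A *minimal* separator is one that is minimal under inclusion. It necessarily has the form $\partial A$. We will use the following observation twice.

**(M)** *If $(A,B)$ is a cyclic separation and $\partial A$ is a minimal separator, then no connected component of $A$ or of $B$ is a tree.*

Indeed, moving such a component to the other side would give a cyclic separation with strictly smaller boundary.

Let $I_j$ be the complex spanned by the stable graphs of loop order $g$, not necessarily simple, that have a separator. By Lemma 1,
$$\ker(\mathsf G^{tri}\to\mathsf G^{(k)})=I_{k-1}/I_2. \tag{2}$$
Define $\tilde I_j\supset I_j$ in the same way, but allowing bivalent vertices.

**Lemma 2.** *The inclusion $I_j\subset\tilde I_j$ is a quasi-isomorphism.*

*Proof.* This is the standard subdivision argument. Subdividing edges preserves the existence of a separator, and so does undoing a subdivision, by Lemma 1(1).

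Filter by the number of vertices of valence at least 3. The associated graded differential contracts only edges with a bivalent end. The subdivisions of a fixed stable graph therefore contribute the coinvariants of a tensor product, with one factor for each edge.

Each factor has a basis $s_1,s_2,\dots$, where $s_m$ is a path of length $m$. We have $ds_m=s_{m-1}$ for odd $m\ge3$, and $ds_m=0$ otherwise. Its homology is spanned by $s_1$. ∎

## 3. The homology of a bridge

Let $T$ be a nonempty finite set. A *$T$-bridge* is a graph $B$ with labelled vertices $T$, such that removing the points $T$ from the topological graph leaves a nonempty connected space. The other vertices are called *inner* and must have valence at least 2. Thus $B$ is either a single edge, or a connected graph on the inner vertices together with edges joining it to $T$.

The *weight* of $B$ is
$$w=\#\text{edges}-\#\text{inner vertices}=\dim H_1(B,T)\ge1.$$
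Call $B$ *tree-like* if the subgraph induced on its inner vertices has no cycle.

Let $P(T,w)$ be spanned by the oriented $T$-bridges of weight $w$. Orientations are defined as before, with $H_1(B,T)$ in place of $H_1$. The differential contracts non-loop edges having an inner end, and a term is set to zero if it splits into several bridges. Such contractions never decrease the number of bridges, so this is a complex.

When bridges are permuted in a tensor product, we use the sign induced on orientations. These signs only twist actions of finite groups and play no further role.

The next lemma is a variant of the computation for internally connected graphs by Ševera and Willwacher [SW]. The method goes back to Kontsevich and to Lambrechts and Volić [LV]. We prove it in our conventions.

**Lemma 3.** *Every homology class of $P(T,w)$ is represented by a linear combination of tree-like bridges.*

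*Proof.* By the argument of Lemma 2, applied to inner vertices, we may restrict to bridges whose inner vertices have valence at least 3. Fix $x\in T$. Let $P$ be the direct sum of these restricted complexes over all weights and all $T'$ with $x\in T'\subset T$. Let $P''\subset P$ be spanned by the tree-like bridges in which $x$ has valence 1. We prove, by induction on the weight, that $P''\subset P$ is a quasi-isomorphism.

Suppose that $x$ has valence 1 and its neighbour $u$ is inner. Delete $x$ and the edge $xu$, and give $u$ the label $x$. The result is a union of $b\ge1$ bridges, all attached to $x$. Call them the *branches*. Their weights add up to the original weight.

Let $P'$ be spanned by the bridges of this form with $b\ge2$, together with the single edges from $x$ to $T\setminus x$. In a bridge with $b\geq2$, contracting $xu$ gives zero. So does contracting an edge from $u$ to $T\setminus x$. Every other nonzero contraction preserves or increases $b$. Hence $P''\subset P'\subset P$ are subcomplexes.

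The quotient $P/P'$ has two kinds of generators: those in which $x$ has valence at least 2, and those with $b=1$. The first kind span a subcomplex. The component of the differential from the second kind to the first is the contraction of $xu$. It is an isomorphism, whose inverse pulls all half-edges at $x$ onto a new inner vertex. Thus $P/P'$ is acyclic.

Now filter $P'$ and $P''$ by $b$. Apart from the single edges, and up to a degree shift, the associated graded inclusion is
$$\bigoplus_{b\ge2}\big(P''^{\otimes b}\big)_{S_b}\longrightarrow\bigoplus_{b\ge2}\big(P^{\otimes b}\big)_{S_b}.$$
Each tensor factor has strictly smaller weight than the product. This map is therefore a quasi-isomorphism, by induction and the Künneth formula. ∎

## 4. Reduction to fragile graphs

The *barycentric subdivision* of a graph has one new vertex at the midpoint of each edge. Call a stable graph *fragile* if, in its barycentric subdivision, every cycle contains a vertex of some minimal separator. Let $f_j(g)$ be the number of isomorphism classes of fragile graphs of loop order $g$.

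**Proposition 4.** $\dim H(I_j)\le216^g f_j(g)$.

*Proof.* **Step 1: a resolution.** For a graph $\Gamma$ in $\tilde I_j$, let $C(\Gamma)$ be the simplicial chain complex of the full simplex whose vertices are the separators of $\Gamma$. By Lemma 1(1), contraction sends separators to separators. It therefore induces a chain map $C(\Gamma)\to C(\Gamma/e)$, with degenerate simplices sent to zero.

These maps are functorial, so we obtain a double complex with total complex
$$R=\bigoplus_\Gamma\big(\operatorname{or}(\Gamma)\otimes C(\Gamma)\big)_{\operatorname{Aut}\Gamma}.$$
A generator $(\Gamma;Y_0,\dots,Y_p)$ has degree $|E(\Gamma)|+p$. Thus $R$ is finite-dimensional in each degree.

Each simplex is nonempty and hence contractible. The augmentation $R\to\tilde I_j$ is therefore a quasi-isomorphism. By Lemma 2, $H(R)\cong H(I_j)$, which vanishes in degrees above $3g-3$.

**Step 2: a filtration.** For a generator, put $X=Y_0\cup\dots\cup Y_p$. Cutting $\Gamma$ at $X$ decomposes it into bridges $B_1,\dots,B_r$, with attachment sets $T_i\subset X$ and weights $w_i$. Call
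$$\Sigma=\big(X,(T_i,w_i)_{i}\big)$$
the *skeleton* of the generator. Isomorphisms of skeleta may permute both $X$ and the indices $i$.

The skeleton determines which subsets of $X$ are separators. Indeed, an edge set $A$ with $\partial A\subset X$ is a union of bridges. The sets $T_i$ determine its boundary and its number of components $b_0(A)$. They and the weights then determine
$$b_1(A)=\sum_{B_i\subset A}w_i-\Big|\bigcup_{B_i\subset A}T_i\Big|+b_0(A).$$

Filter $R$ by the pair $(|X|,-r)$, ordered lexicographically. The terms of the differential behave as follows.

- Omitting some $Y_i$ either shrinks $X$ or preserves the skeleton.
- Contracting an edge with both ends in $X$ shrinks $X$.
- Any other contraction preserves $X$. It either splits a bridge, which increases $r$, or preserves the skeleton.

Consequently
$$\operatorname{gr}R=\bigoplus_\Sigma(D_\Sigma\otimes P_\Sigma)_{\operatorname{Aut}\Sigma}.$$
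Here $D_\Sigma$ is spanned by the oriented simplices $(Y_0,\dots,Y_p)$ of separators with union $X$. Its differential retains only the faces with union $X$.

The complex $P_\Sigma$ is the subcomplex of $\bigotimes_iP(T_i,w_i)$ in which each vertex of $X$ has total valence at least 2. For odd $n$, the group action is twisted by $\det\tilde H_0(X)$, because of the exact sequence
$$0\to H_1(\Gamma)\to\bigoplus_iH_1(B_i,T_i)\to\tilde H_0(X)\to0 .$$

**Step 3: the factor $D_\Sigma$.** Let $J\subset\mathbb Q[t_x:x\in X]$ be the ideal generated by the monomials $\prod_{y\in Y}t_y$, where $Y\subset X$ runs over the separators.

Recall that any finite monomial generating set of $J$ gives a free resolution, the Taylor resolution [MS]. Its basis consists of the nonempty subsets of the generating set, each in the multidegree of its least common multiple. Tensoring with $\mathbb Q$ and taking multidegree $(1,\dots,1)$ gives exactly $D_\Sigma$. Hence
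$$H(D_\Sigma)=\operatorname{Tor}(J,\mathbb Q)_{(1,\dots,1)}.$$

Computing this Tor with the Koszul resolution of $\mathbb Q$ gives
$$\dim H(D_\Sigma)\le2^{|X|}.$$
Computing it with the Taylor resolution on the minimal generators shows that it vanishes unless $X$ is a union of minimal separators.

**Step 4: the factor $P_\Sigma$.** Suppose that $X$ is a union of minimal separators. Each $x\in X$ then lies in a boundary $\partial A\subset X$, so it belongs to at least two bridges. The valence condition is automatic, and $P_\Sigma$ is the full tensor product.

By Lemma 3, $H(P(T,w))$ is a quotient of the space of cycles supported on tree-like bridges. That space is invariant under relabelling $T$. Hence $H(P_\Sigma)$ is an $\operatorname{Aut}\Sigma$-equivariant subquotient of the span of products of tree-like bridges, compatibly with the number of edges.

Only total degrees at most $3g-3$ matter, so
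$$\dim H(I_j)\le\sum_{(\Gamma,X)}2^{|X|}. \tag{3}$$
The sum runs over the isomorphism classes of pairs in which $\Gamma$ has at most $3g$ edges, $X$ is a union of minimal separators, and $\Gamma-X$ has no cycle.

**Step 5: removing subdivisions.** Each $\Gamma$ in (3) is a subdivision of a stable graph $\Gamma_0$. By (M), a minimal separator has at most one vertex in the interior of each edge of $\Gamma_0$.

Being a minimal separator depends only on the homeomorphism type of the graph with its marked subset. We may therefore slide these vertices to the midpoints, for each separator individually. This does not change which cycles the separator meets. Hence $\Gamma_0$ is fragile.

A stable graph has at most $2^{3g}$ subdivisions with at most $3g$ edges. For each of them, $\sum_X2^{|X|}\le3^{3g}$. The proposition follows from (3). ∎

## 5. Fragile graphs are rare

Let $\nu(\Gamma)$ be the maximal number of edge-disjoint cycles in $\Gamma$.

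**Lemma 5.** *Let $\Lambda$ be the barycentric subdivision of a stable graph $\Gamma$. There is a set $Z$ of at most $48j\,\nu(\Gamma)$ vertices of $\Lambda$ such that every vertex of every minimal separator is within distance $40j$ of $Z$.*

*Proof.* First we show that every edge set $Q$ of $\Lambda$ without cycles satisfies
$$|Q|\le4|\partial Q|. \tag{4}$$
Suppress the bivalent vertices of the forest $Q$ that are not in $\partial Q$. These are midpoints, no two of which are adjacent, so at least $|Q|/2$ edges remain. Every remaining vertex outside $\partial Q$ has valence at least 3. There are no more such vertices than leaves, and all leaves lie in $\partial Q$. So at most $2|\partial Q|$ vertices remain, and hence at most that many edges. This proves (4).

Consider families $U_1,\dots,U_t$ of pairwise disjoint edge sets, each containing a cycle. We allow $t=0$. Let $U_0$ be the set of remaining edges. Choose a family minimizing the cost
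$$\sum_{i=1}^t|\partial U_i|+\frac{|U_0|}{8}-(2j+1)t .$$
The minimum is negative, as the one-member family $E(\Lambda)$ shows. Also $t\le\nu(\Gamma)$.

Let $Z$ consist of the sets $\partial U_1,\dots,\partial U_t$ and the ends of the edges in $U_0$. Then
$$|Z|\le\sum_{i=1}^t|\partial U_i|+2|U_0|\le16(2j+1)t\le48j\,\nu(\Gamma).$$

Let $(A,B)$ be a cyclic separation of order at most $j$, and let $U=U_i$ with $i\geq1$. A vertex outside $\partial A$ lies in at most one of $\partial(U\cap A)$ and $\partial(U\cap B)$. If it lies in one of them, it lies in $\partial U$. Thus
$$|\partial(U\cap A)|+|\partial(U\cap B)|\le|\partial U|+2j. \tag{5}$$
We claim that one of $U\cap A$ and $U\cap B$ is a forest with at most $40j$ edges. There are three cases.

- If both contain cycles, replacing $U$ by these two sets lowers the cost, by (5). This is impossible.
- If exactly one of them, $Q$, is a forest, move $Q$ to $U_0$. By (4) and (5), the cost increases by at most $2j-|Q|/8$. So $|Q|\le16j$.
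- If both are forests, then $|U|\le4(|\partial U|+2j)$. Removing $U$ from the family increases the cost by at most $4j+1-|U|/8$. So $|U|\le32j+8\le40j$.

Finally, suppose that $\partial A$ is a minimal separator and $y\in\partial A\setminus Z$. All edges at $y$ lie in a single $U=U_i$ with $i\ge1$. By the claim and symmetry, we may assume that $U\cap A$ is a forest with at most $40j$ edges.

Consider its component containing $y$. If this tree avoided $\partial U$, it would be a component of $A$, contradicting (M). So it joins $y$ to $Z$. ∎

For a set $Z$ of vertices, let $\operatorname{inc}(Z)$ be the number of edges with at least one end in $Z$. Below we count isomorphism classes of stable graphs of loop order $g$. The letter $C$ denotes absolute constants.

**Lemma 6.**

1. *For $0\le t\le g$, at most $C^gg^{g-t}$ graphs have $\nu\ge t$.*
2. *For all $\eta,\varepsilon>0$ there is $\delta>0$ with the following property. For large $g$, at most $(\varepsilon g)^g$ graphs have a vertex set $Z$ with $|Z|\le\delta g$ and $\operatorname{inc}(Z)\ge\eta g$.*

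*Proof.* We use two elementary bounds. There are at most $4^v$ rooted plane trees with at most $v$ vertices. There are at most $(N+m)^m/m!$ multisets of size $m$ from $N$ objects.

(1) We may assume that $t$ is an integer. Choose $t$ edge-disjoint cycles. For each chosen cycle and each vertex $v$ on it, move the cycle's two half-edges at $v$ to a new vertex, joined to $v$ by a new edge. The resulting graph has loop order $g$, at most $5g$ vertices and at most $6g$ edges. The chosen cycles are now vertex-disjoint.

Remove one edge from each chosen cycle, and extend the resulting disjoint paths to a spanning tree. There are at most $C^g$ choices for the tree together with the vertices and edges of these paths. They determine the $t$ removed edges. The other $g-t$ non-tree edges can be chosen in at most
$$\frac{(26g^2)^{g-t}}{(g-t)!}\le C^gg^{g-t}$$
ways, since $g^m/m!\le \exp(g)$ for all $m$. Finally, there are at most $2^{6g}$ choices for the set of edges to contract to recover the original graph.

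(2) Assume $\eta\le1$ and $\delta\le\eta/8$. By (1), for large $g$ at most $\frac12(\varepsilon g)^g$ graphs have $\nu>\eta g/8$. Consider any other graph with a set $Z$ as in the statement.

Each tree component of $\Gamma-Z$ sends at least three edges to $Z$. So $\Gamma-Z$ has at most $\nu+\operatorname{inc}(Z)/3$ components. Extend spanning trees of these components to a spanning tree of $\Gamma$. It uses at most $|Z|+\nu+\operatorname{inc}(Z)/3$ edges meeting $Z$. Hence at least $m=\lceil\eta g/4\rceil$ of the $g$ non-tree edges meet $Z$.

Choose the tree, the set $Z$, these $m$ edges, and the other $g-m$ edges. For $g\ge1/\delta$, the number of choices is at most
$$4^{2g}\,2^{2g}\,\frac{(3\delta g^2)^m}{m!}\,\frac{(3g^2)^{g-m}}{(g-m)!}\le\big(C\delta^{\eta/4}g\big)^g .$$
It suffices to take $\delta$ so small that $C\delta^{\eta/4}\le\varepsilon/2$. ∎

**Proposition 7.** *For every $\varepsilon>0$, we have $f_j(g)\le(\varepsilon g)^g$ for all large $g$.*

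*Proof.* Put $q=40j$, and let $\Gamma$ be fragile. In the set given by Lemma 5, replace each midpoint by the ends of its edge. This gives $Z_0\subset V(\Gamma)$ with $|Z_0|\le96j\,\nu(\Gamma)$.

Let $Z_i$ be the set of vertices within distance $i$ of $Z_0$ in $\Gamma$. Then
$$|Z_{i+1}|\le2\operatorname{inc}(Z_i).$$
By fragility, $Z_q$ meets every cycle. Deleting the edges that meet $Z_q$ therefore leaves a forest, so $\operatorname{inc}(Z_q)\ge g$.

Put $\eta_q=1$. For $i=q,\dots,0$ in turn, let $\delta_i$ be given by Lemma 6(2) for $\eta_i$ and $\varepsilon/2$, and put $\eta_{i-1}=\delta_i/2$. With at most $(q+1)(\varepsilon g/2)^g$ exceptions, every graph satisfies
$$|Z|\le\delta_ig\ \Longrightarrow\ \operatorname{inc}(Z)<\eta_ig$$
for all vertex sets $Z$ and all $0\le i\le q$.

Suppose that $\Gamma$ is not one of these exceptions. If $|Z_0|\le\delta_0g$, induction gives $|Z_i|\le\delta_ig$ for all $i\le q$. Then $\operatorname{inc}(Z_q)<g$, a contradiction.

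So $\nu(\Gamma)>\alpha g$, where $\alpha=\delta_0/(96j)$. By Lemma 6(1),
$$f_j(g)\le(q+1)(\varepsilon g/2)^g+C^gg^{(1-\alpha)g},$$
which is at most $(\varepsilon g)^g$ for large $g$. ∎

**Proof of Theorem A.** Willwacher's theorem, equation (2) and the long exact sequences give
$$\dim\ker\pi+\dim\operatorname{coker}\pi=\dim H(I_{k-1}/I_2)\le\dim H(I_{k-1})+\dim H(I_2).$$
By Proposition 4, the right side is at most $216^g\big(f_{k-1}(g)+f_2(g)\big)$. Apply Proposition 7 with $\varepsilon/432$ in place of $\varepsilon$. ∎

## 6. An exact smaller model

Here we use an edge-insertion homotopy, as in [CGV, W2], but apply it at the shortest cycles.

For a simple triconnected graph $\Gamma$, let $F$ be the union of its shortest cycles. For $v\in V(F)$, let $m(v)$ be the number of edges at $v$ outside $F$.

If $m(v)\ge2$, to *open* $v$ is to move these $m(v)$ edges to a new vertex, joined to $v$ by a new edge. The result is stable and contracts to $\Gamma$, so it is simple and triconnected by Lemma 1. It has the same shortest cycles. The value $m(v)$ becomes 1, and the other values of $m$ are unchanged.

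**Definition.** A *seed* is a simple triconnected graph on which $m$ never takes the value 1 and is not identically zero. A graph is *loose* if it is obtained from a seed by opening a possibly empty set of vertices.

Let $L\subset\mathsf G^{tri}$ be the span of the loose graphs, and $L'$ the span of the others. Define $h:L\to L$ as the sum of all openings of one vertex, with the new edge placed first in the orientation. Put
$$\mathsf Q=\mathsf G^{tri}/(hL+dhL).$$

### Proof of Theorem B

**The filtration.** Order the tuples
$$\Phi(\Gamma)=\Big(\operatorname{girth}\Gamma,\ -|E(F)|,\ |V(F)|,\ |E(\Gamma)|+\#\{v\in V(F):m(v)\ge2\}\Big)$$
lexicographically. We check that a contraction $\Gamma\to\Gamma/e$ between simple triconnected graphs does not increase $\Phi$.

The girth does not increase. If it is unchanged, then $e\notin F$ and all shortest cycles survive, so $|E(F)|$ does not decrease. If that too is unchanged, the new $F$ is the image of the old one, so $|V(F)|$ does not increase.

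If all three are unchanged, then $e$ has an end outside $F$. At most one value of $m$ changes, while $|E(\Gamma)|$ drops by one. So the last entry does not increase. It stays equal only if the other end of $e$ is a vertex of $F$ with $m=1$.

**The quasi-isomorphism.** Let $d_0$ be the associated graded differential. In a loose graph, the vertices with $m=1$ are exactly the opened ones. So the graph determines its seed, and $d_0$ is the sum of the contractions that undo one opening.

Suppose that a seed has $N\ge1$ vertices which can be opened. Its loose graphs span the coinvariants of an exterior algebra on $N$ generators, tensored with the orientation line of the seed. On this algebra, $h$ multiplies by the sum of the generators, and $d_0$ is the sum of the partial derivatives. Hence
$$h^2=0,\qquad d_0h+hd_0=N.$$
It follows that $L=hL\oplus d_0hL$ and that $d_0$ is injective on $hL$.

The filtered map
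$$hL\oplus hL\oplus L'\to\mathsf G^{tri},\qquad(x,y,z)\mapsto x+dy+z,$$
is therefore an isomorphism on associated graded spaces, and hence an isomorphism. Thus $hL+dhL$ is acyclic, and $L'$ maps isomorphically onto $\mathsf Q$.

The projection to $\mathsf Q$ is explicit. Repeatedly replace a loose graph $\Gamma$ by $\Gamma-N^{-1}(dh+hd_0)\Gamma$, all of whose terms have smaller $\Phi$.

**The trivalent degree.** We use the following classical facts about a uniformly random simple cubic graph, as its number of vertices tends to infinity.

- (a) With probability tending to 1, it has no nontrivial automorphism. This holds for both labelled and unlabelled graphs, so limiting probabilities agree in the two models [MW].
- (b) For each fixed $s$, with probability tending to 1, no connected subgraph with at most $s$ edges has two independent cycles [Wo].
- (c) The limiting probability of girth greater than $\ell$ tends to 0 as $\ell\to\infty$ [Wo].
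- (d) There is $\beta>0$ such that, with probability tending to 1, every set $S$ of at most half the vertices has at least $\beta|S|$ outgoing edges [Bl].

By these facts, it suffices to prove the following. A cubic graph $\Gamma$ of girth $\gamma\le\ell$ is loose if it has the properties in (b) and (d), for $s$ sufficiently large in terms of $\ell$ and $\beta$.

By (b), the shortest cycles of $\Gamma$ are vertex-disjoint, and the edges leaving them form a matching whose other ends lie outside $F$. Contract this matching to obtain $\Gamma_0$.

A cycle of length at most $\gamma$ in $\Gamma_0$ lifts to a cycle of length at most $2\gamma$ in $\Gamma$. If the lift used a contracted edge, it would meet a shortest cycle different from itself, contradicting (b). So $\Gamma_0$ is simple, has the same shortest cycles as $\Gamma$, and has $m\equiv2$.

Suppose that removing at most two vertices disconnects $\Gamma_0$. Valences in $\Gamma_0$ are at most 4, so each component has at most 8 outgoing edges. By (d), some component has at most $8/\beta$ vertices. The edges meeting it form a connected simple graph of bounded size, in which all but at most two vertices have valence at least 3.

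A connected simple graph with at most one cycle and a vertex of valence at least 3 has at least three vertices of valence at most 2. Our subgraph therefore has two independent cycles. So does its preimage in $\Gamma$, contradicting (b).

Thus $\Gamma_0$ is a seed, and $\Gamma$ is loose and in particular triconnected. By (a), almost all cubic graphs are nonzero in $\mathsf G$. Both limits in Theorem B follow. ∎

## References

- [A] A. Andersson, *Wheel classes in Kontsevich graph complex and Merkulov's low-valence conjecture*, arXiv:2604.11327.
- [Bl] B. Bollobás, *The isoperimetric number of random regular graphs*, European J. Combin. 9 (1988).
- [Bo] M. Borinsky, with an appendix by D. Zagier, *On the Euler characteristic of the commutative graph complex and the top weight cohomology of $\mathcal M_g$*, arXiv:2405.04190.
- [Br] B. Brück, *Bond thickenings of the simplicial boundary of Outer space*, arXiv:2608.04456.
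- [CGV] J. Conant, F. Gerlits, K. Vogtmann, *Cut vertices in commutative graphs*, Q. J. Math. 56 (2005).
- [LV] P. Lambrechts, I. Volić, *Formality of the little $N$-disks operad*, Mem. Amer. Math. Soc. 230 (2014).
- [MS] E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.
- [MW] B. D. McKay, N. C. Wormald, *Automorphisms of random graphs with specified vertices*, Combinatorica 4 (1984), 325–338.
- [RW] C. A. Rossi, T. Willwacher, *P. Etingof's conjecture about Drinfeld associators*, arXiv:1404.2047.
- [SW] P. Ševera, T. Willwacher, *Equivalence of formalities of the little discs operad*, Duke Math. J. 160 (2011).
- [W1] T. Willwacher, *M. Kontsevich's graph complex and the Grothendieck–Teichmüller Lie algebra*, Invent. Math. 200 (2015).
- [W2] T. Willwacher, *The triconnected Kontsevich graph complex*, arXiv:2503.17131.
- [WZ] T. Willwacher, M. Živković, *Multiple edges in M. Kontsevich's graph complexes and computations of the dimensions and Euler characteristics*, Adv. Math. 272 (2015).
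- [Wo] N. C. Wormald, *Models of random regular graphs*, in Surveys in Combinatorics 1999, Cambridge University Press.
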